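\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[Precompact expansions: a direct proof]
{A direct proof of the Kechris--Pestov--Todorcevic correspondence for precompact expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Nguyen Van Th\'e, the flow attached to a precompact Fra\"iss\'e
expansion with rigid age is the universal minimal flow exactly when that age has
the Ramsey and expansion properties. We give a short proof from the definitions.
One implication comes from a single $2$-coloring, the other from counting orbits.
Neither uses extreme amenability, uniform structures, the greatest ambit or
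Ramsey degrees.
\end{abstract}

\maketitle

\section{Introduction}

Kechris, Pestov and Todorcevic \cite{KPT} showed how to compute the universal
minimal flow of an automorphism group from a Ramsey theorem for an order
expansion. Nguyen Van Th\'e \cite{NVT} extended their result to all precompact
relational expansions. This note gives a simpler proof of his theorem. We begin
with the notions needed to state it.

A \emph{Fra\"iss\'e structure} is a countably infinite, locally finite,
ultrahomogeneous structure in a countable language. Its \emph{age} is the class
of finite structures that embed in it. A structure is \emph{rigid} if it has no
nontrivial automorphism. We write $A$ for the universe of $\m A$,
$\binom{\m C}{\m A}$ for the set of substructures of $\m C$ isomorphic to $\m A$
(the \emph{copies} of $\m A$), and $[k]$ for $\{0,\dots,k-1\}$. A class
$\mathcal K$ has the \emph{Ramsey property} if for all $k\geq 1$ and
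$\m A,\m B\in\mathcal K$ there is $\m C\in\mathcal K$ such that every coloring
$\binom{\m C}{\m A}\to[k]$ admits a \emph{monochromatic} copy of $\m B$, that
is, one in which all copies of $\m A$ have the same color.

Throughout, $\m F$ is a Fra\"iss\'e structure in a language $L$, and
$\m F^*=(\m F,x^*)$ is an expansion of $\m F$ by countably many relations. For
$\m A\in\Age(\m F)$, let $E(\m A)$ be the set of expansions of $\m A$, on the
same universe, that belong to $\Age(\m F^*)$. We assume that $\m F^*$ is
\emph{precompact}: every $E(\m A)$ is finite. The class $\Age(\m F^*)$ has the
\emph{expansion property} relative to $\Age(\m F)$ if for each
$\m A\in\Age(\m F)$ there is $\m B\in\Age(\m F)$ such that every member of
$E(\m A)$ embeds in every member of $E(\m B)$.

Give $G=\Aut(\m F)$ the topology of pointwise convergence. A \emph{flow} is a
nonempty compact Hausdorff space with a continuous action of $G$, and a
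\emph{$G$-map} is a continuous equivariant map. A flow is \emph{minimal} if all
its orbits are dense. Every flow contains a minimal one, by Zorn's lemma, and
every $G$-map from a flow to a minimal flow is onto. The \emph{universal minimal
flow} is the minimal flow, unique up to isomorphism, that has a $G$-map to every
minimal flow. The group $G$ is \emph{extremely amenable} if this flow is a
point. Finally, $X^*$ is the closure of the orbit of $x^*$ in the space of
expansions of $\m F$; see Section~\ref{s:precompact}.

\begin{thm}[{\cite[Theorem 4]{NVT}}]\label{t:EP}
The flow $X^*$ is minimal if and only if $\Age(\m F^*)$ has the expansion
property relative to $\Age(\m F)$.
\end{thm}

\begin{thm}[{\cite[Theorem 5]{NVT}}]\label{t:UMF}
Suppose that the precompact relational expansion $\m F^*$ is Fra\"iss\'e and that
all members of its age are rigid. Then these two conditions are equivalent:
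\begin{enumerate}
\item[i)] $X^*$ is the universal minimal flow of $G$.
\item[ii)] $\Age(\m F^*)$ has the Ramsey property, and has the expansion
property relative to $\Age(\m F)$.
\end{enumerate}
\end{thm}

Theorem~\ref{t:UMF} is the main result. In \cite{NVT}, the implication
ii)$\Rightarrow$i) takes three steps. The Ramsey property is first shown to make
$G^*=\Aut(\m F^*)$ extremely amenable, by approximating uniformly continuous
functions with colorings. Next, $X^*$ is identified with the completion of the
uniform space $G/G^*$. Last, the orbit map of a $G^*$-fixed point is extended to
that completion. For the converse, one bounds the Ramsey degrees of
$\Age(\m F)$ and then turns the bounds into the Ramsey property of
$\Age(\m F^*)$.

Later treatments are more general and rely on further tools. Zucker \cite{Z}
describes the greatest ambit by ultrafilters, and Krupi\'nski and Pillay
\cite{KP} describe it as a space of types. Melleray, Nguyen Van Th\'e and Tsankov
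\cite[Section 3]{MNT} prove a form of the converse for Polish groups, using the
endomorphisms of the flow and oscillation stability; its conclusion, extreme
amenability of $G^*$, is translated back by \cite{KPT}. Basso and Zucker
\cite[Section 9.3]{BZ} give an abstract correspondence for arbitrary topological
groups.

Here, instead of constructing maps out of $X^*$, we show that every $G$-map from
a minimal flow \emph{onto} $X^*$ is injective. Two points in one fiber give a
$2$-coloring with no monochromatic copy of a suitable finite structure, and this
one observation replaces all three steps above. For the converse we map $X^*$
into the flow of counterexamples to the Ramsey property, and count orbits to
reach a contradiction. Nothing is quoted from the papers above. In particular,
the characterization of extreme amenability in \cite{KPT} is a corollary rather
than an ingredient.

Several ideas have earlier sources. Section~\ref{s:precompact} and the proof of
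Theorem~\ref{t:EP} are standard material from \cite{KPT,NVT}. Playing the
syndetic return times of a minimal flow against Ramsey's theorem goes back to
Pestov \cite{P}, and syndetic colorings appear in \cite{Z}. That the universal
minimal flow has no proper minimal extension is due to Ellis \cite{E}; Bal
\cite{B} has recently related properties of this kind to extreme amenability of
subgroups. The flow of counterexamples is a dynamical counterpart of the diagram
of bad colorings used by Hadek \cite{H}, and the orbit count is a form of the
pigeonhole argument in \cite[Section 5]{NVT}. What we believe to be new is the
direct proof of Proposition~\ref{p:inj}, and the resulting route to
Theorem~\ref{t:UMF}.

Theorem~\ref{t:EP} is proved in Section~\ref{s:min} and Theorem~\ref{t:UMF} in
Section~\ref{s:UMF}. Section~\ref{s:EA} recovers the theorem on extreme
amenability.

\section{Precompact relational expansions}\label{s:precompact}

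To avoid inverses we write $zg$ for $g^{-1}\cdot z$ in every $G$-space, so that
$(zg)h=z(gh)$. The notation $\m A\subset\m F$ always refers to a \emph{finite}
substructure. The pointwise stabilizers $\Stab(A)$, for $\m A\subset\m F$, form a
basis of neighborhoods of the identity in $G$.

Let $P^*$ be the set of all interpretations on $\m F$ of the new relation
symbols. For $x\in P^*$ and $g\in G$, the point $xg$ is the pullback of $x$ by
$g$; in other words, $g$ is an isomorphism from $(\m F,xg)$ to $(\m F,x)$. The
topology of $P^*$ has as a basis the clopen sets
\[
N(\m A^*)=\{x : (\m F,x)\res A=\m A^*\},
\]
where $\m A^*$ is an expansion of some $\m A\subset\m F$. (This is the topology
of the supremum metric in \cite{NVT}.) By definition,
\begin{equation}\label{e:emb}
xg\in N(\m A^*)\iff g\res A \text{ is an embedding of }\m A^*\text{ in }(\m F,x).
\end{equation}
The right side depends only on $g\res A$ and on the restriction of $x$ to
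$g(A)$, so the action is continuous. Since $\m F$ is ultrahomogeneous, every
embedding of $\m A^*$ in $(\m F,x)$ extends to an element of $G$. Hence
\begin{equation}\label{e:orb}
xG\text{ meets }N(\m A^*)\iff \m A^*\text{ embeds in }(\m F,x).
\end{equation}

Put $X^*=\overline{x^*G}$. By \eqref{e:orb}, $N(\m A^*)$ meets $X^*$ exactly when
$\m A^*\in E(\m A)$, and $X^*$ consists of the points $x$ with
$(\m F,x)\res A\in E(\m A)$ for all $\m A\subset\m F$. Thus $X^*$ is the inverse
limit of the finite sets $E(\m A)$, and so it is a flow. From now on
$N(\m A^*)$ denotes the trace of this set on $X^*$.

\section{Minimality and expansion property}\label{s:min}

The following familiar consequence of minimality serves in both theorems.

\begin{prop}\label{p:rec}
Let $U_1,\dots,U_n$ be nonempty open subsets of a minimal flow $Z$, and let
$\m A\subset\m F$. There is $\m B\subset\m F$ such that, for every $z\in Z$ and
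every $j$, some $g\in G$ satisfies $g(A)\subset B$ and $zg\in U_j$.
\end{prop}

\begin{proof}
For each $j$ the open sets $U_jg^{-1}$, $g\in G$, cover $Z$, so finitely many of
them do. Choose $\m B$ containing $g(A)$ for the finitely many $g$ involved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:EP}]
Suppose that $X^*$ is minimal. Given $\m A\subset\m F$, apply
Proposition~\ref{p:rec} to the sets $N(\m A^*)$, $\m A^*\in E(\m A)$, to get
$\m B$. Each $\m B^*\in E(\m B)$ equals $(\m F,x)\res B$ for some $x\in X^*$, so
by \eqref{e:emb} every $\m A^*\in E(\m A)$ embeds in it.

Conversely, assume the expansion property. Let $x\in X^*$ and
$\m A^*\in E(\m A)$, and let $\m B\subset\m F$ witness the property for $\m A$.
Then $\m A^*$ embeds in $(\m F,x)\res B$. Therefore
\begin{equation}\label{e:age}
\Age(\m F,x)=\Age(\m F^*)\quad\text{for all }x\in X^*,
\end{equation}
and every orbit is dense by \eqref{e:orb}.
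\end{proof}

\section{Universal minimal flows}\label{s:UMF}

We now prove Theorem~\ref{t:UMF}. The Ramsey property is applied only once, with
two colors, in the next proposition.

\begin{prop}\label{p:inj}
Suppose that $\Age(\m F^*)$ has the Ramsey property and that its members are
rigid. Then every $G$-map $p$ from a minimal flow $Z$ onto $X^*$ is injective.
\end{prop}

\begin{proof}
Suppose that $z\neq z'$ and $p(z)=p(z')=x$. As $Z$ is Hausdorff and the action is
continuous, there are open sets $U\ni z$, $U'\ni z'$ and $\m A\subset\m F$ with
\begin{equation}\label{e:sep}
U\,\Stab(A)\cap U'=\emptyset .
\end{equation}
Put $\m A^*=(\m F,x)\res A$, and shrink $U$ and $U'$ so that $p$ maps both into
$N(\m A^*)$. Fix $z_0\in p^{-1}(x^*)$. If $z_0g\in U\cup U'$, then
$x^*g\in N(\m A^*)$, so by \eqref{e:emb} the map $g\res A$ embeds $\m A^*$ in
$\m F^*$. Color its image $g(A)$
\[
\text{red if } z_0g\in U,\qquad\text{blue if } z_0g\in U'.
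\]
No copy of $\m A^*$ receives both colors. Indeed, suppose that $z_0g\in U$,
$z_0g'\in U'$ and $g(A)=g'(A)$. Then $g^{-1}g'$ induces an automorphism of the
rigid structure $\m A^*$, so it lies in $\Stab(A)$, and
$z_0g'=(z_0g)(g^{-1}g')$ contradicts \eqref{e:sep}. Color the remaining copies
of $\m A^*$ in $\m F^*$ arbitrarily.

Let $\m B$ be given by Proposition~\ref{p:rec} for $U$, $U'$ and $\m A$. Any copy
of $\m B^*=\m F^*\res B$ in $\m F^*$ has universe $h(B)$ for some $h\in G$. The
choice of $\m B$, applied to the point $z_0h$, gives $g,g'\in G$ with
\[
g(A)\cup g'(A)\subset B,\qquad z_0hg\in U,\qquad z_0hg'\in U'.
\]
So $h(B)$ contains the red copy $hg(A)$ and the blue copy $hg'(A)$. Thus no copy
of $\m B^*$ in $\m F^*$ is monochromatic. Since every member of $\Age(\m F^*)$
embeds in $\m F^*$, this contradicts the Ramsey property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:UMF}, ii)$\Rightarrow$i)]
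By Theorem~\ref{t:EP}, $X^*$ is minimal. Given a minimal flow $Y$, take a minimal
subflow $Z$ of $X^*\times Y$. The projection $Z\to X^*$ is onto, hence an
isomorphism by Proposition~\ref{p:inj}. Its inverse, followed by the projection
to $Y$, is a $G$-map $X^*\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:UMF}, i)$\Rightarrow$ii)]
Theorem~\ref{t:EP} gives the expansion property, and with it \eqref{e:age}.
Suppose that the Ramsey property fails for $k$, $\m A^*$ and $\m B^*$. Let
$\m A$ be the $L$-reduct of $\m A^*$, and $\Omega=\binom{\m F}{\m A}$. The
colorings $c\in[k]^\Omega$ form a flow under
$(cg)(\widetilde{\m A})=c(g(\widetilde{\m A}))$. For any $x\in X^*$, such a $c$
colors in particular the copies of $\m A^*$ in $(\m F,x)$. Let
\[
W=\{(x,c)\in X^*\times[k]^\Omega :
\text{no copy of }\m B^*\text{ in }(\m F,x)\text{ is monochromatic for }c\}.
\]
This set is invariant. It is the intersection of the clopen sets $W_{\m C}$,
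$\m C\subset\m F$, defined by the same condition with $(\m F,x)\res C$ in place
of $(\m F,x)$. These sets decrease as $\m C$ grows, and each contains a pair
$(x^*,c)$ because $\m F^*\res C$ does not witness the Ramsey property. By
compactness, $W$ is a flow.

Since $W$ has a minimal subflow, i) gives a $G$-map $X^*\to W$. Let $(x,c)$ be
the image of $x^*$. The group $G^*=\Aut(\m F^*)$ fixes $x^*$, so it fixes both
$x$ and $c$.

Let $t$ be the number of isomorphism types in $E(\m A)$. As $\m F^*$ is
ultrahomogeneous, $G^*$ has at most $t$ orbits on $\Omega$. Now partition
$\Omega$ according to the isomorphism type of the structure induced by
$(\m F,x)$. There are $t$ nonempty classes by \eqref{e:age}, and each is
$G^*$-invariant because $G^*$ fixes $x$. So each class is a single orbit. In
particular, $c$ is constant on the copies of $\m A^*$ in $(\m F,x)$. But
$(\m F,x)$ contains a copy of $\m B^*$, again by \eqref{e:age}. This copy is
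monochromatic, contradicting $(x,c)\in W$.
\end{proof}

\section{Extreme amenability and the role of the hypotheses}\label{s:EA}

The starting point of the original proof is now a special case.

\begin{cor}[{\cite[essentially Theorem 4.8]{KPT}}]
The group $\Aut(\m F)$ is extremely amenable if and only if $\Age(\m F)$ has the
Ramsey property and all its members are rigid.
\end{cor}

\begin{proof}
If $G$ is extremely amenable, it fixes a point in the flow of linear orders on
$\m F$. Automorphisms of finite substructures extend to $\m F$, so they preserve
this order and are trivial. Thus both conditions include rigidity. Now apply
Theorem~\ref{t:UMF} with $\m F^*=\m F$, for which $X^*$ is a point and the
expansion property holds trivially.
\end{proof}

The proof of Theorem~\ref{t:UMF} also shows what each of its hypotheses is for.
Rigidity is used only to make the red and blue coloring well defined.
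Ultrahomogeneity of $\m F^*$ is used only to bound the number of $G^*$-orbits on
$\Omega$. Precompactness makes $X^*$ compact, and keeps finite both the family of
open sets in the proof of Theorem~\ref{t:EP} and the number $t$.

\end{document}
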